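# From the Fröhlich polaron to quantum Brownian motion: non-equilibrium correlations to all orders, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped impurity in a one-dimensional quantum liquid is usually reduced to a quantum Brownian particle by linearizing its coupling to the phonons. We keep the full Fröhlich coupling and prove that the non-equilibrium generating functional and all multi-time position correlations have asymptotic expansions in $\varepsilon^2=\hbar\omega/Mu^2$, with remainders bounded uniformly in time. Here $M$ is the impurity mass, $\omega$ the trap frequency and $u$ the sound velocity. The result holds at any fixed nonzero coupling and uniformly as the temperature goes to zero. It covers correlated initial states prepared by a trap quench and a Gaussian or non-Gaussian position measurement. The leading term is the Gaussian functional of Bonart and Cugliandolo, and the higher terms follow from an explicit recursion. We compute the first correction after a quench and show that the impurity thermalizes up to an error smaller than any power of $\varepsilon$.

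## I. Introduction

A particle coupled linearly to a set of harmonic oscillators is the standard model of quantum dissipation [1,2]. In a harmonic trap the model is Gaussian, and it can be solved even when particle and bath are initially correlated [3]. Bonart and Cugliandolo [4] cast this solution as a generating functional, which gives every non-equilibrium correlation function after a position measurement or a quench of the trap.

Their motivation came from experiments on impurity atoms in one-dimensional (1D) Bose gases [5]. Such an impurity couples to the phonons through the factors $e^{ikq}$ of the Fröhlich Hamiltonian, and the Gaussian model appears only after these factors are expanded. The same step underlies later work [6–8]. Its validity is usually judged by checking that $kq$ is small in the linearized solution, which does not exclude an error that accumulates in time.

Corrections due to nonlinear couplings or potentials have been computed perturbatively [9–11], without estimates of the remainder. A rigorous bound on the analogous dipole approximation, in a classical field, grows exponentially with time [12]. Control for all times is known for linear coupling with a small bounded perturbation of the trap [13,14], and for finite-level systems at weak coupling [15]. Neither setting covers an unbounded position operator multiplied by unbounded noise.

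In this paper we extend the generating functional of Ref. [4] to the full nonlinear coupling. We obtain it to all orders, with an error bound that does not depend on time. To our knowledge no such bound was available even for the leading order.

The main tool is a non-perturbative estimate on arbitrary real-time products of unbounded observables. Using an invariant state to bound the remainder of a time-dependent expansion is an idea familiar from classical wave equations [16]. Hölder's inequality for thermal traces, used by Ruelle and Fröhlich (see Ref. [17]), controls operators separated in imaginary time. We reach real times by combining it with a Littlewood–Paley decomposition in the energy transfer.

Section II defines the model. In Sec. III we state and prove the expansion, and in Sec. IV we apply it to measurements, quenches and equilibration. Section V treats the impurity in a 1D Bose gas, and Sec. VI concludes. The technical estimates are proved in three appendices.

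## II. The model

We set $\hbar$, the particle mass and the final trap frequency $\omega_+$ equal to one. The Hamiltonians before and after the quench are

$$
H_\pm=\frac{p^2}{2}+\frac{\omega_\pm^2q^2}{2}+\frac12\sum_n\Big[|\mathbf p_n|^2+|\nu_n\mathbf x_n-c_n\mathbf e_n(q)|^2\Big], \tag{1}
$$

where $\omega_->0$, each $\mathbf x_n$ has two components, and

$$
\mathbf e_n(q)=\int_0^q dy\,(\cos\varepsilon\kappa_ny,\ \sin\varepsilon\kappa_ny),\qquad |\varepsilon|\le1. \tag{2}
$$

At $\varepsilon=0$ this is the Caldeira–Leggett model, with the second components decoupled. At $\varepsilon\neq0$ it is exactly the Fröhlich Hamiltonian, as we show in Sec. V.

The bath is specified by a spectral density $S(\nu)$ and a wave number $\kappa(\nu)$. We assume that:

- $S(\nu)/\nu$ and $\kappa(\nu)$ are smooth on $[0,\infty)$, and $S(\nu)>0$ for $\nu>0$;
- $S(\nu)/\nu$ and all its derivatives are $O(e^{-b\nu})$ for some $b>0$;
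- $0\le\kappa(\nu)\le\nu$, and the derivatives of $\kappa$ grow at most polynomially.

The size of $S$ is arbitrary. We take $\nu_n=n/L$ for $1\le n\le L^2$, with $\kappa_n=\kappa(\nu_n)$ and $c_n^2=2S(\nu_n)/(\pi\nu_nL)$, and we send $L\to\infty$ at the end. At finite $L$ the operators and evolutions used below preserve the Schwartz space, on which all operator identities are understood.

Let $\rho_\pm=e^{-\beta H_\pm}/Z_\pm$. For $t<0$ the coupled system is in the state $\rho_-$. At $t=0$ the trap is quenched and a preparation $\Pi(q)=\int e^{ivq}\,\hat\Pi(dv)$ is applied. Here $\hat\Pi$ is any nonzero complex measure with finite absolute moments of all orders. Examples are $\Pi=1$, a kick, the Gaussian position measurement of Ref. [4], and any Schwartz filter. Averages are

$$
\langle O\rangle=\frac{\mathrm{Tr}[\rho_-\Pi^\dagger O\,\Pi]}{\mathrm{Tr}[\rho_-\Pi^\dagger\Pi]}. \tag{3}
$$

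Heisenberg operators $X(t)$ evolve with $H_+$ for $t>0$ and with $H_-$ for $t<0$. We study

$$
\mathcal Z[h,h']=\langle U[h']^\dagger U[h]\rangle,\qquad 
\mathcal C(t_1,\dots,t_l)=\langle q(t_1)\cdots q(t_l)\rangle, \tag{4}
$$

where $U[h]=\mathcal T\exp\big(i\int_0^\infty dt\,h(t)q(t)\big)$. The sources are real, piecewise continuous and compactly supported. The times $t_j\ge0$ may come in any order. In the notation of Ref. [4], $\mathcal Z=e^{\mathcal J[F,G]}$ with $F=(h+h')/2$ and $G=h-h'$.

We fix $\beta_0>0$ and consider $\beta_0\le\beta<\infty$. The letter $K$ denotes constants that may depend on $S,\kappa,\omega_-,\Pi,\beta_0$ and on the orders of the expansions and derivatives involved. They never depend on $L$, $\varepsilon$, $\beta$ or any time.

## III. The generating functional

### A. The expansion

We first define the coefficients. The friction kernels and the Laplace transforms of the linear propagators are

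$$
\gamma_m(t)=\frac2\pi\int_0^\infty d\nu\,\frac{S(\nu)}{\nu}\kappa(\nu)^m\cos\nu t,\qquad
\tilde{\mathcal G}_\pm(\lambda)=\frac1{\lambda^2+\lambda\tilde\gamma_0(\lambda)+\omega_\pm^2}, \tag{5}
$$

with $\mathcal G_\pm(t)=0$ for $t<0$. The retarded propagator across the quench is

$$
\mathcal G(t,s)=\mathcal G_-(t-s)+(\omega_-^2-1)\int_0^\infty dt'\,\mathcal G_+(t-t')\,\mathcal G_-(t'-s). \tag{6}
$$

It equals $\mathcal G_+(t-s)$ for $s\ge0$. We write $(\mathcal Gf)(t)=\int ds\,\mathcal G(t,s)f(s)$.

Let $\xi_0,\xi_1,\dots$ be centered Gaussian operator noises with

$$
\langle\xi_j(t)\xi_k(0)\rangle_\xi=\cos\frac{(j-k)\pi}2\int_0^\infty\frac{d\nu}\pi\,S\,\kappa^{j+k}\Big[\coth\frac{\beta\nu}2\cos\nu t-i\sin\nu t\Big], \tag{7}
$$

and stationary in time. For $m\ge1$ define the nonlinear forces

$$
\mathcal N_m[q](t)=\frac{q(t)^m\xi_m(t)}{m!}-\cos\frac{m\pi}2\left[\frac{\gamma_m(0)\,q(t)^{m+1}}{(m+1)!}+\sum_{k=0}^m\frac{(-1)^kq(t)^{m-k}}{(m-k)!\,(k+1)!}\int_{-\infty}^tds\,\dot\gamma_m(t-s)\,q(s)^{k+1}\right]. \tag{8}
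$$

Matching powers of $\varepsilon$ in

$$
q=\mathcal G\xi_0+\sum_{m\ge1}\varepsilon^m\,\mathcal G\mathcal N_m[q] \tag{9}
$$

determines a formal series $q=\sum_m\varepsilon^mq_m$. Each $q_m$ is a polynomial in the noises, given by a finite sum of tree integrals.

Now insert this series in Eqs. (3) and (4), including in $\Pi=\Pi(q(0))$. Expand the exponentials around $q_0$ with Duhamel's formula, and replace $\mathrm{Tr}[\rho_-\,\cdot\,]$ by the Gaussian average $\langle\cdot\rangle_\xi$. The substitution $\xi_j\to(-1)^j\xi_j$ preserves Eq. (7) and sends $q_m\to(-1)^mq_m$, so odd orders vanish. We denote the coefficients of $\varepsilon^{2m}$ by $\mathcal Z_m$ and $\mathcal C_m$.

**Theorem.** *There is $\varepsilon_0>0$ with the following property. For any $N$, $l$ and $R$ there is a constant $K$ such that, for all $|\varepsilon|\le\varepsilon_0$ and $\beta\ge\beta_0$,*

$$
\limsup_{L\to\infty}\Big|\mathcal Z[h,h']-\sum_{m<N}\varepsilon^{2m}\mathcal Z_m[h,h']\Big|\le K\varepsilon^{2N} \tag{10}
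$$

*for all sources with $\int dt\,(|h|+|h'|)\le R$, whatever their support, and*

$$
\limsup_{L\to\infty}\Big|\mathcal C(t_1,\dots,t_l)-\sum_{m<N}\varepsilon^{2m}\mathcal C_m(t_1,\dots,t_l)\Big|\le K\varepsilon^{2N} \tag{11}
$$

*for all $t_1,\dots,t_l\ge0$. The coefficients in these sums are also bounded by $K$.*

Setting $\varepsilon=0$ shows that $\mathcal Z_0$ is the generating functional of the Caldeira–Leggett model. For Gaussian $\Pi$ it is the one computed in Ref. [4]. Since $K$ is independent of $\beta$, the bounds persist as $\beta\to\infty$.

The rest of this section proves the theorem. Readers interested only in its consequences can go to Sec. IV.

### B. Real-time products of observables

By a *linear observable* we mean

$$
Y=\alpha q+\alpha'p+Y_B,\qquad Y_B=\sum_nc_n(\mathbf f_n\cdot\nu_n\mathbf x_n+\mathbf g_n\cdot\mathbf p_n), \tag{12}
$$

with real coefficients satisfying $|\alpha|,|\alpha'|\le K$ and $|\mathbf f_n|,|\mathbf g_n|\le K(1+\nu_n)^K$.

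Let $\mathcal A$ be the class of polynomials, of bounded degree and with bounded coefficients, in $p$, in Weyl operators $e^{iY}$, and in operators of the form

$$
F(q),\qquad \Phi(q)=\sum_nc_n\big[\mathbf f_n(q)\cdot\nu_n\mathbf x_n+\mathbf g_n(q)\cdot\mathbf p_n\big]. \tag{13}
$$

Each derivative of $F$, including the zeroth, must be bounded by $K(1+|q|)^K$. Each derivative of $\mathbf f_n$ and $\mathbf g_n$ must be bounded by $K(1+|q|+\nu_n)^K$.

The class $\mathcal A$ is closed under $[H_\pm,\cdot\,]$. For $p$ and $F(q)$ this is immediate. For $\Phi$ we have

$$
i[H_\pm,\Phi]=\tfrac12\{p,\Phi'\}+\sum_nc_n\nu_n\big[\mathbf f_n\cdot\mathbf p_n-\mathbf g_n\cdot(\nu_n\mathbf x_n-c_n\mathbf e_n)\big],
$$

and the sums $\sum_nc_n^2(1+\nu_n)^K$ are bounded uniformly in $L$. Finally, $[H_\pm,e^{iY}]=e^{iY}(e^{-iY}H_\pm e^{iY}-H_\pm)$. The conjugation merely shifts the canonical variables, so the bracket belongs to $\mathcal A$.

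We write $\|\cdot\|_r$ for the Schatten norms. The following estimate is proved in Appendices B and C.

**Lemma.** *For $X_1,\dots,X_l\in\mathcal A$, all $|\varepsilon|\le1$ and all real $t_1,\dots,t_l$,*

$$
\big\|X_1(t_1)\cdots X_l(t_l)\,\rho_-^{1/2}\big\|_2\le K. \tag{14}
$$

*If some factors are $e^{ivY}$ with $v$ large, the bound grows at most polynomially in $v$.*

Call an operator *tame* if it is an integral of such products against a measure of bounded total variation. If factors $e^{ivY}$ occur, we require bounded moments in $v$. Products of tame operators are tame, and so are their integrals against integrable kernels. Every tame $O$ satisfies $\|O\rho_-^{1/2}\|_2\le K$.

### C. The nonlinear Langevin equation

We eliminate the bath in the Heisenberg picture, as in Ref. [18], starting from a time $t_0<0$. Until Sec. III F all time integrals begin at $t_0$. We use the finite-$L$ kernels $\gamma_m(t)=\sum_nc_n^2\kappa_n^m\cos\nu_nt$ and the corresponding propagators.

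We take $L$ large compared with the time interval under study. By Appendix A, the integrals of $|\dot\gamma_m|$ and $|\mathcal G_\pm|$ over that interval are then bounded by $K$, as are $|\mathcal G_\pm|$ and $|\dot{\mathcal G}_\pm|$ themselves.

With $\omega(t)=\omega_\pm$ for $\pm t>0$, the equations of motion give

$$
\ddot q+\omega(t)^2q+\sum_nc_n^2\frac{\sin\varepsilon\kappa_nq}{\varepsilon\kappa_n}=\sum_nc_n\nu_n\,\mathbf e_n'(q)\cdot\mathbf x_n, \tag{15}
$$

$$
\mathbf x_n(t)=\mathbf x_n^{\rm f}(t)+c_n\int_{t_0}^tds\,\sin\nu_n(t-s)\,\mathbf e_n(q(s)). \tag{16}
$$

Here $\mathbf x_n^{\rm f}$ is the free oscillation that starts from the data at $t_0$.

Put $\mathbf u_j=(\cos\frac{j\pi}2,\sin\frac{j\pi}2)$ and $\Xi_j=\sum_nc_n\nu_n\kappa_n^j\,\mathbf u_j\cdot\mathbf x_n$. By Taylor's formula, the right side of Eq. (15) equals

$$
\sum_{j<N}\frac{(\varepsilon q)^j}{j!}\,\Xi_j+\varepsilon^NX,\qquad X\in\mathcal A. \tag{17}
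$$

Let $\xi_j(t)$ be $\Xi_j$ evaluated on $\mathbf x^{\rm f}_n(t)$. It is a linear observable taken at time $t_0$, with coefficient bounds independent of $t$. Equation (16) gives

$$
\Xi_j(t)=\xi_j(t)+\int_{t_0}^tds\,\mathcal K_j(t-s,q(s)),\qquad
\mathcal K_j(\tau,y)=\sum_nc_n^2\nu_n\kappa_n^j\sin(\nu_n\tau)\,\mathbf u_j\cdot\mathbf e_n(y). \tag{18}
$$

Each $\mathcal K_j$ is an ordinary function of the single operator $q(s)$, with Taylor expansion

$$
\mathcal K_j(\tau,y)=-\sum_{k<N}\varepsilon^k\cos\frac{(j-k)\pi}2\,\dot\gamma_{j+k}(\tau)\frac{y^{k+1}}{(k+1)!}+\varepsilon^N\frac{F_{j,\tau}(y)}{(1+\tau)^2}. \tag{19}
$$

By Appendix A, $F_{j,\tau}(q)\in\mathcal A$ with constants independent of $\tau$. The last term therefore gives a tame contribution to Eq. (18).

We expand the sine in Eq. (15) in the same way and collect powers of $\varepsilon$. The result is

$$
\ddot q+\omega(t)^2q+\frac d{dt}\int_{t_0}^tds\,\gamma_0(t-s)q(s)=\xi_0+\sum_{m=1}^{N-1}\varepsilon^m\mathcal N_m[q]+\varepsilon^NR_N, \tag{20}
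$$

with $\mathcal N_m$ as in Eq. (8) and $R_N(t)$ tame.

### D. Iteration

Inverting the left side of Eq. (20) gives

$$
q=q_0+\sum_{m=1}^{N-1}\varepsilon^m\mathcal G\mathcal N_m[q]+\varepsilon^N\mathcal GR_N,\qquad
q_0(t)=(\mathcal G\xi_0)(t)+a(t)q(t_0)+a'(t)p(t_0). \tag{21}
$$

For $t<0$ we have $a(t)=\dot{\mathcal G}_-(t-t_0)$ and $a'(t)=\mathcal G_-(t-t_0)$. For $t>0$ each receives the convolution correction appearing in Eq. (6). Both functions are bounded, so $q_0(t)$ is a linear observable at time $t_0$.

Define $q_m$ from Eq. (21) by matching powers of $\varepsilon$. We claim that, for every $N$,

$$
q(t)=\sum_{m<N}\varepsilon^mq_m(t)+\varepsilon^N\times(\text{tame}). \tag{22}
$$

For $N=1$ this is Eq. (21). Suppose it holds for $N$, and insert it in the right side of Eq. (21) written at order $N+1$. Every $\mathcal N_m$ is a polynomial with integrable kernels and carries at least one factor $\varepsilon$. All terms other than $\sum_{m\le N}\varepsilon^mq_m$ are therefore $\varepsilon^{N+1}$ times a tame operator. This proves the claim.

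### E. The sources and the preparation

Let $U(t,s)$ and $U_0(t,s)$ be the time-ordered exponentials generated by $h\,q$ and $h\,q_0$. Since the commutators of $q_0$ are numbers, $U_0$ is a Weyl operator at time $t_0$ times a phase. Duhamel's formula reads

$$
U(t,0)=U_0(t,0)+i\int_0^tds\,h(s)\,U(t,s)\,[q(s)-q_0(s)]\,U_0(s,0). \tag{23}
$$

Iterate it $N$ times and use Eq. (22). The remainder is $\varepsilon^N$ times an integral of tame operators, some of them multiplied on the far left by a unitary $U(t,s)$. That factor does not affect $\|\cdot\|_2$. The total weight of the integral is bounded in terms of $\int|h|$.

The same formula expands $e^{ivq(0)}$ around $e^{ivq_0(0)}$. The remainder is now tame and grows polynomially in $v$, so it can be integrated against $\hat\Pi(dv)$.

We thus have expansions of $U[h]\Pi\rho_-^{1/2}$ and of $q(t_1)\cdots q(t_l)\Pi\rho_-^{1/2}$ with remainders of Hilbert–Schmidt norm at most $K|\varepsilon|^N$. The numerators and the denominator in Eq. (3) are scalar products of such vectors. Up to $K|\varepsilon|^N$, each is a polynomial in $\varepsilon$ whose coefficients are integrals of

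$$
\mathrm{Tr}\big[\rho_-\,e^{iY}Y_1\cdots Y_k\big]. \tag{24}
$$

The $Y$'s are linear combinations of the $\xi_j(s)$ and $q_0(s)$. They all refer to the time $t_0$, which stationarity of $\rho_-$ allows us to move to zero.

### F. Average over the initial state

It remains to evaluate Eq. (24) in the interacting state $\rho_-$. We send $L\to\infty$ and then $t_0\to-\infty$. The remainder bounds are unaffected, since $K$ depends on neither.

In this limit $a(t)$ and $a'(t)$ vanish by Appendix A. Appendix B shows that Eq. (24) then tends to the Gaussian average with covariance (7). The integrands are bounded and the edges of the trees carry integrable kernels, so the limits pass under the integrals. The result is the series defined in Sec. III A, with bounded coefficients.

The leading term of the denominator is the average of $|\Pi|^2$ over a centered Gaussian. Its variance stays in a compact subset of $(0,\infty)$ for $\beta\ge\beta_0$, so this term is bounded below. We may therefore divide the two expansions for $|\varepsilon|\le\varepsilon_0$. Expanding to order $2N$ gives Eqs. (10) and (11). ∎

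## IV. Non-equilibrium dynamics after a measurement or a quench

All error terms in this section are understood as in the theorem.

### A. Position measurement

Take $\omega_-=1$ and $\Pi=e^{-q^2/4\Delta^2}$. Let $C(t)$ be the symmetrized equilibrium correlation of the Gaussian model. Combining the theorem with the Gaussian result of Ref. [4] gives

$$
\mathrm{Re}\,\mathcal C(t,t')=C(t-t')-\frac{C(t)C(t')}{C(0)+\Delta^2}+\frac{\mathcal G_+(t)\mathcal G_+(t')}{4\Delta^2}+O(\varepsilon^2). \tag{25}
$$

This formula therefore describes the nonlinear model during the entire relaxation and at all later times, with a single error bound.

### B. Quench of the trap

For $\Pi=1$ we now compute the next order. It is

$$
\mathcal C_1(t,t')=\langle q_1(t)q_1(t')+q_2(t)q_0(t')+q_0(t)q_2(t')\rangle_\xi .
$$

From Eq. (9), $q_1=\mathcal G(q_0\xi_1)$ and $q_2=\mathcal Gf$, where

$$
f(s)=q_1(s)\xi_1(s)+\tfrac12q_0(s)^2\xi_2(s)+\tfrac16\int_{-\infty}^sds'\,\dot\gamma_2(s-s')\,[q_0(s')-q_0(s)]^3 .
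$$

In the cube, $q_0(s)$ is ordered to the left of $q_0(s')$. We have used $\gamma_2(0)=-\int_0^\infty\dot\gamma_2$.

Define

$$
\phi(t)=\langle\xi_1(t)\xi_1(0)\rangle_\xi,\qquad
D(s,s')=\mathcal C_0(s,s')-\tfrac12\mathcal C_0(s,s)-\tfrac12\mathcal C_0(s',s'),
$$

where $\mathcal C_0(s,s')=\langle q_0(s)q_0(s')\rangle_\xi$ for all real times. The noise $\xi_1$ is independent of $\xi_0$ and $\xi_2$, and $\langle\xi_0(t)\xi_2(0)\rangle_\xi=-\phi(t)$. Wick's theorem gives

$$
\begin{aligned}
\langle f(s)q_0(t')\rangle_\xi={}&\int_{-\infty}^sds'\,\big[\mathcal G(s,s')\phi(s-s')^*-\dot\gamma_2(s-s')D(s,s')\big]\big[\mathcal C_0(s',t')-\mathcal C_0(s,t')\big]\\
&-\tfrac12\mathcal C_0(s,s)\int ds'\,\phi(s-s')\,\mathcal G(t',s').
\end{aligned}
$$

We have $\dot\gamma_2=2\,\mathrm{Im}\,\phi$, and $\mathcal G=-2\,\mathrm{Im}\,D$ for $s>s'$. The first bracket therefore equals $-2\,\mathrm{Im}(\phi D)$. Introduce

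$$
\Psi(s,s')=\phi(s-s')D(s,s'),\qquad
(\Sigma x)(s)=-2\int_{-\infty}^sds'\,\mathrm{Im}\,\Psi(s,s')\,[x(s')-x(s)]. \tag{26}
$$

With products denoting composition of kernels and $\mathsf T$ the transpose, the three contributions add up to

$$
\mathcal C=\mathcal C_0+\varepsilon^2\big[\mathcal G\Sigma\,\mathcal C_0+\mathcal C_0\Sigma^{\mathsf T}\mathcal G^{\mathsf T}+\mathcal G\Psi\mathcal G^{\mathsf T}\big]+O(\varepsilon^4). \tag{27}
$$

This is the first correction to the quench correlator of Ref. [4]. Its diagonal gives the time-dependent width of the impurity.

The linear response is $\mathcal R(t,t')=i\langle[q(t),q(t')]\rangle$ for $t>t'$. Using $i(\mathcal C_0-\mathcal C_0^{\mathsf T})=\mathcal G-\mathcal G^{\mathsf T}$ and $i(\Psi-\Psi^{\mathsf T})=\Sigma-\Sigma^{\mathsf T}$ in Eq. (27), we find

$$
\mathcal R=\mathcal G+\varepsilon^2\,\mathcal G\Sigma\mathcal G+O(\varepsilon^4). \tag{28}
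$$

In the Gaussian model the response is independent of the state. Here it depends on the temperature and on the quench through $\Psi$.

### C. Approach to equilibrium

Consider $\mathcal C_m(t+t_1,\dots,t+t_l)$ as $t\to\infty$, for any $\Pi$ and $\omega_-$. Write each tree integral in terms of the time lags along its edges.

At fixed lags, the vertices attached to the $q(t+t_j)$ move to large positive times, where $\mathcal G$ reduces to $\mathcal G_+$. Their covariances (7) with the noises in $\Pi(q(0))$ tend to zero by the Riemann–Lebesgue lemma. The Gaussian average therefore factorizes, and the factor containing $\Pi$ cancels against the denominator.

By dominated convergence, $\mathcal C_m$ tends to the coefficient for $\Pi=1$ and $\omega_-=1$. That is the coefficient of the interacting equilibrium correlation $\mathcal C^{\rm eq}$. Applying the theorem to both preparations gives, for every $N$,

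$$
\limsup_{t\to\infty}\,\limsup_{L\to\infty}\big|\mathcal C(t+t_1,\dots,t+t_l)-\mathcal C^{\rm eq}(t_1,\dots,t_l)\big|\le K\varepsilon^{2N}. \tag{29}
$$

Any memory of the preparation is thus smaller than every power of $\varepsilon$.

## V. An impurity in a 1D Bose gas

### A. The Fröhlich Hamiltonian

In physical units, and after a change of the phonon phases, the impurity model of Ref. [4] on a ring is

$$
H=\frac{p^2}{2M}+\frac{M\omega^2q^2}2+\sum_k\hbar\omega_kb_k^\dagger b_k+\sum_kV_k\big(e^{ikq}b_k+e^{-ikq}b_k^\dagger\big). \tag{30}
$$

For a Luttinger liquid, $\omega_k=u|k|$ and $V_k^2\propto|k|e^{-2|k|/k_c}$.

Combine the modes $\pm k$ into two standing waves of unit mass, with coordinates $\mathbf x_k$. Their interaction with the impurity is $2V_k\sqrt{\omega_k/\hbar}\;\mathbf x_k\cdot(\cos kq,\sin kq)$. The vector on the right has unit length, so completing the square changes $H$ only by a constant.

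Now shift $\mathbf x_k$ by its equilibrium value at $q=0$ and make an orthogonal change of its two components. The potential energy of the pair becomes

$$
\frac12\Big|\omega_k\mathbf x_k-c_k\int_0^qdy\,(\cos ky,\sin ky)\Big|^2,\qquad c_k^2=\frac{4k^2V_k^2}{\hbar\omega_k}.
$$

These transformations leave $q$ unchanged. Measure $q$ in units of $\sqrt{\hbar/M\omega}$, frequencies in units of $\omega$, and $k$ in units of $\omega/u$. We obtain Eq. (1) with

$$
\varepsilon^2=\frac{\hbar\omega}{Mu^2},\qquad \kappa(\nu)=\nu,\qquad S(\nu)\propto\nu^3e^{-\nu/\omega_c},\qquad \omega_c=\frac{uk_c}{2\omega}. \tag{31}
$$

The ring has length $2\pi uL/\omega$, and the cutoff $\nu\le L$ disappears in the thermodynamic limit.

The assumptions of Sec. II hold. The super-Ohmic Brownian particle of Ref. [4] is therefore the leading term of the Fröhlich model as $\varepsilon\to0$ at fixed dimensionless $S$, uniformly in time. The theorem also covers the Bogoliubov dispersion used in Ref. [7], given a smooth exponential cutoff in frequency.

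### B. Signature of the nonlinear coupling

In equilibrium $\Psi$ depends only on $\tau=s-s'$. For slowly varying $x$, the leading term of the force $\varepsilon^2\Sigma x$ is a friction $-\varepsilon^2\eta\,\dot x$, with

$$
\eta=-2\int_0^\infty d\tau\,\tau\,\mathrm{Im}\,\Psi(\tau)=\hat\Psi'(0),\qquad \hat\Psi(\nu)=\int d\tau\,e^{i\nu\tau}\Psi(\tau).
$$

The integral converges because $\phi=O(\tau^{-3})$.

For $\nu>0$ we have $\hat\phi=2\kappa^2S/(1-e^{-\beta\nu})$ and $\hat{\mathcal C}_0=2S|\tilde{\mathcal G}_+(i\nu)|^2/(1-e^{-\beta\nu})$. Both transforms obey detailed balance, and hence $\hat\Psi(-\nu)=e^{-\beta\nu}\hat\Psi(\nu)$. It follows that $\eta=\beta\hat\Psi(0)/2$. Since $\hat\phi(0)=0$, Parseval's identity gives

$$
\eta=\frac\beta{2\pi}\int_0^\infty d\nu\,\frac{\kappa(\nu)^2S(\nu)^2\,|\tilde{\mathcal G}_+(i\nu)|^2}{\sinh^2(\beta\nu/2)}>0. \tag{32}
$$

Thus the correction in Eq. (28) does not vanish, and the order $\varepsilon^2$ of the error of the Gaussian theory is optimal.

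The correction is also of a different kind from the leading term. The Gaussian model of a Luttinger liquid has no Ohmic friction at any temperature, whereas Eq. (32) is Ohmic. Its mechanism is the reflection of thermal phonons, known for a free heavy particle from the work of Castro Neto and Fisher [19]. They found a friction proportional to $\beta^{-4}$ at low temperature. For the trapped impurity, Eqs. (31) and (32) give $\eta\propto\beta^{-8}$.

## VI. Summary and outlook

We have obtained the non-equilibrium generating functional of a trapped Fröhlich polaron to all orders in $\hbar\omega/Mu^2$. The remainder is bounded uniformly in time and down to zero temperature, at any fixed nonzero coupling. This proves the Gaussian description of Ref. [4] in that limit and supplies all its corrections. The first of them is given in closed form by Eq. (27) for a trap quench.

The result has limits. The series is shown to be asymptotic, and we do not claim that it converges. Equation (29) leaves room for a memory of the preparation beyond all orders. The constants are not optimized, and they grow at high temperature and at weak coupling, where the damping time diverges. We therefore do not claim that the bound is numerically small for the parameters of Ref. [5]. The gas was also taken to be homogeneous. Estimates uniform at weak coupling, and an extension to a trapped gas, are the natural next steps.

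## Appendix A: Memory kernels and propagators

Suppose that $f(0)=0$ and $|f|+|f'|+|f''|\le Ae^{-b\nu/2}$. Two integrations by parts give

$$
\Big|\int_0^\infty d\nu\,f(\nu)\sin\nu\tau\Big|\le KA(1+\tau)^{-2}.
$$

The Riemann sum $L^{-1}\sum_nf(\nu_n)\sin\nu_n\tau$ differs from this integral by at most $KA(1+\tau)/L$. It therefore obeys the same bound for $0\le\tau\le L^{1/3}$.

This applies to $\dot\gamma_m$. It also applies to every derivative of $\mathcal K_j(\tau,y)$ with respect to $\varepsilon$ and $y$, with $A=K(1+|y|)^K$. This proves the estimate used in Eq. (19).

Next take $L=\infty$ and put $P(\lambda)=1/\tilde{\mathcal G}_\pm(\lambda)$. This function has no zero in $\mathrm{Re}\,\lambda\ge0$:

- For $\mathrm{Re}\,\lambda>0$ we have $\mathrm{Re}\,\tilde\gamma_0\ge0$, and so $\mathrm{Re}[P(\lambda)/\lambda]>0$.
- For real $\nu\ne0$ we have $|\mathrm{Im}\,P(i\nu)|=S(|\nu|)>0$.
- At the origin, $P(0)=\omega_\pm^2$.

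Since $\dot\gamma_0$ is integrable, $P(\lambda)/(\lambda+1)^2=1+\tilde f(\lambda)$ with $f\in L^1(0,\infty)$. The Paley–Wiener theorem [20] states that if such a function has no zero in $\mathrm{Re}\,\lambda\ge0$, its reciprocal is $1+\tilde g(\lambda)$ with $g\in L^1(0,\infty)$. Hence

$$
\mathcal G_\pm=te^{-t}+(te^{-t})*g .
$$

Both $\mathcal G_\pm$ and $\dot{\mathcal G}_\pm$ are therefore bounded, integrable and vanish at infinity. By Eq. (6), $|\mathcal G(t,s)|$ is bounded by an integrable function of $t-s$.

The finite-$L$ kernels converge uniformly on bounded intervals. By Gronwall's inequality, so do $\mathcal G_\pm$ and $\dot{\mathcal G}_\pm$. On any given interval they thus satisfy the bounds of Sec. III C once $L$ is large, with constants independent of the interval.

## Appendix B: Imaginary-time estimates

We show that, for $X\in\mathcal A$ and even integers $r\ge2\beta/\beta_0$,

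$$
\|X\rho_\pm^{1/r}\|_r\le K(1+r/\beta)^K,\qquad |\ln(Z_+/Z_-)|\le K\beta. \tag{B1}
$$

### 1. Path integral

Let $Y$ be as in Eq. (12), let $J$ be a positive integer, and put $\theta=\beta/J$ and $\tau_j=j\theta$. For real $\zeta_j$ define

$$
\chi(\zeta)=\mathrm{Tr}\big[e^{i\zeta_JY}\rho_\pm^{1/J}\cdots e^{i\zeta_1Y}\rho_\pm^{1/J}\big].
$$

We use the Feynman–Kac formula for the particle and take the Gaussian trace over the bath, as in Refs. [1,3].

The particle path jumps at each insertion. We write it as

$$
z(\tau)=y(\tau)+\alpha'\zeta_j\frac{\tau-\tau_{j-1}}\theta\qquad\text{for }\tau_{j-1}\le\tau<\tau_j,
$$

with $y$ continuous and $\beta$-periodic. Let $\mathbb E$ be the Gaussian average over $y$ with covariance $(-\partial_\tau^2+\omega_\pm^2)^{-1}$, and put $y_j=y(\tau_j)$. Then

$$
\chi(\zeta)=\frac{\mathbb E\,e^{-W[z]+\Lambda}}{\mathbb E\,e^{-W[y]}}, \tag{B2}
$$

where

$$
W[z]=\frac12\sum_nc_n^2\iint_0^\beta d\tau\,d\sigma\;d_n(\tau-\sigma)\,\frac{1-\cos\varepsilon\kappa_n[z(\tau)-z(\sigma)]}{\varepsilon^2\kappa_n^2},\qquad
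d_n(\tau)=\frac{\nu_n\cosh\nu_n(\beta/2-|\tau|)}{2\sinh(\beta\nu_n/2)},
$$

and

$$
\begin{aligned}
\Lambda={}&\sum_j\zeta_j\Big[i\alpha\big(y_j+\tfrac12\alpha'\zeta_j\big)-\frac{\alpha'}\theta\big(y_j-y_{j-1}+\tfrac12\alpha'\zeta_j\big)\Big]-\frac{\omega_\pm^2}2\int_0^\beta d\tau\,(z^2-y^2)\\
&+i\sum_j\zeta_jI_j[z]-\frac12\sum_{j,k}\zeta_j\zeta_kB_{jk}.
\end{aligned}
$$

The last two terms contain imaginary-time-ordered covariances of the uncoupled bath:

$$
I_j[z]=\sum_nc_n\int_0^\beta d\tau\,\langle\nu_n\mathbf x_n(\tau)Y_B(\tau_j)\rangle_B\cdot\mathbf e_n(z(\tau)),\qquad B_{jk}=\langle Y_B(\tau_j)Y_B(\tau_k)\rangle_B .
$$

All covariances among the components of $\nu_n\mathbf x_n$ and $\mathbf p_n$ are bounded in modulus by $d_n$. For $\theta\le\beta_0$,

$$
\int_0^\beta d\tau\,d_n(\tau)=1,\qquad \theta\sum_jd_n(\tau-\tau_j)\le1+2\theta d_n(0)\le K(1+\nu_n). \tag{B3}
$$

For real paths, $0\le W[y]\le K\int_0^\beta y^2$. By Jensen's inequality, the denominator of Eq. (B2) lies between $e^{-K\beta}$ and $1$. The partition function $Z_\pm$ is this denominator times the partition functions of the uncoupled oscillators. This gives the second bound in Eq. (B1).

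### 2. Powers of a linear observable

Let $\theta\le\beta_0$. Continue Eq. (B2) to complex $\zeta_j$ with $|\zeta_j|\le\theta/K_1$, where $K_1$ is so large that $|z-y|\le b/4$. The trigonometric functions then grow at most like $e^{b\nu_n/2}$, which the decay of $c_n^2$ absorbs.

Using Eq. (B3), $|\sin w|\le|w|e^{|\mathrm{Im}\,w|}$ and $W[y]\ge0$, we obtain

$$
\mathrm{Re}\,(-W[z]+\Lambda)\le K\beta+K\int_0^\beta|y|+\ell(y),\qquad
\ell(y)=\sum_j\big[\theta a_jy_j+a_j'(y_j-y_{j-1})\big],
$$

with real $|a_j|,|a_j'|\le K$.

Both sums in $\ell$ have variance at most $K\beta$. For the first this follows from Eq. (B3), applied to an oscillator of frequency $\omega_\pm$. For the second it follows because the covariance of $\dot y$ is at most the identity. Moreover, $2K|y|\le\omega_\pm^2y^2/4+K'$ gives $\mathbb E\,e^{2K\int|y|}\le e^{K''\beta}$.

By the Cauchy–Schwarz inequality, $\chi$ is analytic in the polydisc and satisfies $|\chi|\le e^{K\beta}$ there. Cauchy's estimate for $2k$ derivatives in each $\zeta_j$ yields

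$$
\|Y^k\rho_\pm^{1/2J}\|_{2J}^{2J}=\mathrm{Tr}\big(Y^{2k}\rho_\pm^{1/J}\big)^J\le\big[(2k)!\,(K_1/\theta)^{2k}\big]^Je^{K\beta}.
$$

With $r=2J$, this is Eq. (B1) for $X=Y^k$.

### 3. General observables

A product $Y_1\cdots Y_k$ equals its symmetrization plus terms of lower degree, whose coefficients are bounded commutators. By polarization it is therefore a bounded combination of powers of linear observables, and Eq. (B1) holds for it.

In a general $X\in\mathcal A$, commute the Weyl operators to the left and the factors $p$ to the right. Write each $F(q)$ as a bounded operator times a power of $1+q^2$. For $\Phi(q)$ use

$$
\Phi(q)=\Phi(0)+\int dy\,\mathrm{sgn}(y)\,\mathbf 1[y\text{ lies between }0\text{ and }q]\,\Phi'(y).
$$

For real $y$, the operator $(1+y^2)^{-K}\Phi'(y)$ is a complex combination of two linear observables, with bounds independent of $y$. Since $|y|\le|q|$ in the integral,

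$$
\mathrm{sgn}(y)\,\mathbf 1[\cdots]\,(1+y^2)^K=\frac{b_y(q)\,(1+q^2)^{K+1}}{1+y^2},\qquad |b_y|\le1.
$$

Functions of $q$ commute with the bath operators. Hence $X$ is an integral, of bounded total weight, of operators $B\,Y_1\cdots Y_k$ with $\|B\|\le1$. This proves Eq. (B1).

### 4. The limit used in Sec. III F

Fix $\beta$ and use Eq. (B2) with $J=1$ and $\zeta_1=1$, for the observables $Y$ in Eq. (24). The integrand is bounded by an exponential of $1+\sup|y|$, which is integrable under $\mathbb E$. As $L\to\infty$, the sums over modes become integrals.

Then let $t_0\to-\infty$. The particle coefficients $\alpha,\alpha'$ tend to zero. The bath coefficients of $\xi_j(s)$ are

$$
\mathbf f=\kappa^j\mathbf u_j\cos\nu(s-t_0),\qquad \mathbf g=\kappa^j\mathbf u_j\sin\nu(s-t_0).
$$

By the Riemann–Lebesgue lemma, $I_1\to0$ for each path. Meanwhile $B_{11}\to\langle Y^2\rangle_\xi$. The factors containing $W$ cancel, and dominated convergence gives $\chi\to e^{-\langle Y^2\rangle_\xi/2}$.

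The factors $Y_1,\dots,Y_k$ in Eq. (24) are generated by the Weyl relations and by differentiating with respect to the coefficients of $Y$. The derivatives bring down only powers of $\sup|y|$, so the same argument applies to them.

## Appendix C: Proof of the real-time estimate

For integer $r\ge2$, and also for non-integer $r\ge 2$ in intermediate steps, define

$$
|A|_r=\|A\rho_-^{1/r}\|_r,\qquad \delta_\pm A=H_\pm A-AH_- .
$$

By Hölder's inequality, $|A|_r$ increases with $r$.

The group $e^{it\delta_\pm}A=e^{itH_\pm}Ae^{-itH_-}$ preserves every $|\cdot|_r$. Thus, if $m(E)=\int dt\,\check m(t)e^{iEt}$,

$$
|m(\delta_\pm)A|_r\le\|\check m\|_{L^1}\,|A|_r. \tag{C1}
$$

The norm $\|\check m\|_{L^1}$ is unchanged when $m$ is dilated.

### 1. Multiplication by one observable

Fix a sign and write $\delta=\delta_\pm$. Let $X\in\mathcal A$ and $X_t=e^{itH_\pm}Xe^{-itH_\pm}$. We show that there is a $k$, independent of $t$, such that for integer $r\ge2$

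$$
|X_tA|_r\le K\big(|A|_{2r}+|\delta^kA|_{2r}\big). \tag{C2}
$$

Choose a smooth partition of unity $1=\psi_0(E)+\sum_{j\ge1}\psi(2^{-j}E)$. Here $\psi_0$ and $\psi$ have compact support, and $\psi$ vanishes near zero. Decompose $A=\sum_jA_j$ accordingly, with $A_0=\psi_0(\delta)A$ and $A_j=\psi(2^{-j}\delta)A$. Put

$$
r_j=2^{j+1}r\lceil\beta/\beta_0\rceil,\qquad \frac1{r_j'}=\frac1r-\frac1{r_j},
$$

so that $r_j'\le2r$.

Comparing matrix elements between eigenstates of $H_\pm$ and $H_-$ gives the identity

$$
X_tA_j\rho_-^{1/r}=\Big(\frac{Z_\pm}{Z_-}\Big)^{1/r_j}\big(X_t\rho_\pm^{1/r_j}\big)\,\big(e^{\beta\delta/r_j}A_j\big)\,\rho_-^{1/r_j'}. \tag{C3}
$$

The prefactor is bounded by Eq. (B1). Since $e^{itH_\pm}$ commutes with $\rho_\pm$, the same equation gives

$$
\|X_t\rho_\pm^{1/r_j}\|_{r_j}\le K2^{jK_2}
$$

for some $K_2$ and all $t$.

Now $\beta/r_j=2^{-j}\vartheta$ with $0<\vartheta\le\beta_0/4$, and $\vartheta$ does not depend on $j$. For $j\ge1$,

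$$
e^{\beta\delta/r_j}A_j=2^{-jk}\,m(2^{-j}\delta)\,\delta^kA,\qquad m(E)=E^{-k}e^{\vartheta E}\psi(E).
$$

Hölder's inequality and Eq. (C1) give

$$
|X_tA_j|_r\le K2^{j(K_2-k)}|\delta^kA|_{2r}.
$$

The term $j=0$ is bounded in the same way by $K|A|_{2r}$. For $k>K_2$ the sum over $j$ converges. Since $X_t$ is closable, this proves Eq. (C2).

### 2. Induction

Call $A$ *$\pm$-regular* if $|\delta_\pm^kA|_r\le K$ for every $k$ and $r$, with $K$ depending on $k$ and $r$. We have

$$
\delta_\pm(X_tA)=[H_\pm,X]_t\,A+X_t\,\delta_\pm A,
$$

and $\mathcal A$ is closed under $[H_\pm,\cdot\,]$. By Eq. (C2), multiplication on the left by $X_t$ preserves $\pm$-regularity.

The two notions of regularity coincide. Indeed, $\delta_+-\delta_-$ is multiplication on the left by $(1-\omega_-^2)q^2/2\in\mathcal A$. Hence $\delta_\pm^kA$ is a finite sum of terms $X\delta_\mp^jA$ with $X\in\mathcal A$, and Eq. (C2) bounds each of them.

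The identity operator is regular, because $\delta_-1=0$ and $|1|_r=1$. By induction, every product $X_1(t_1)\cdots X_l(t_l)$ is regular, whatever the signs and the order of the times. The case $k=0$, $r=2$ is Eq. (14).

Finally, repeated commutators of $e^{ivY}$ with $H_\pm$ have the form $e^{ivY}\sum_jv^jX_j$. The sum is finite, and $X_j\in\mathcal A$ with bounds independent of $v$. The unitary factor drops out of Eq. (B1). All constants above therefore grow at most polynomially in $v$, which completes the proof of the lemma. ∎
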